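\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\SSS{\mathcal S}
\def\TT{\mathcal T}
\def\kk{\mathsf k}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\xra{\xrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Perf}{Perf}
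\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title{Rouquier dimension of cotangent bundles and cup length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold and $\CC(M)=\Perf C_*(\Omega M;\kk)$ be the derived wrapped Fukaya category of $T^*M$ over a field $\kk$. For simply connected $M$ we prove that $\CC(M)$ has Rouquier dimension one if and only if the algebra $H^*(M;\kk)$ is generated by one element. This disproves the conjecture of Hanlon, Hicks and Lazarev that the Rouquier dimension is at least the cup length. In characteristic zero we prove their inequality for products of rational classes with square zero. We also show that the Rouquier dimension can reach $\dim M$ only if $\pi_1(M)$ has infinitely many indecomposable finite-dimensional representations.
\end{abstract}

\maketitle

\section{Introduction}

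Let $M$ be a closed connected manifold and $\kk$ be a field. Denote by $\CC(M)$ the category of perfect modules over the dg algebra $C_*(\Omega M;\kk)$ of chains on the based loop space. By the work of M.\,Abouzaid \cite{Ab}, this is the derived wrapped Fukaya category of $T^*M$. S.\,Bai and L.\,C\^ot\'e \cite{BC} showed that the Rouquier dimension of a wrapped Fukaya category gives lower bounds in several counting problems of symplectic topology, and that $\Rdim\CC(M)\le\dim M$. A.\,Hanlon, J.\,Hicks and O.\,Lazarev \cite{HHL} improved this to
\begin{equation}
\label{eq_cat}
\Rdim\CC(M)\le\cat(M),
\end{equation}
where $\cat$ is the Lusternik--Schnirelmann category, normalized by $\cat(S^n)=1$. They asked for the value of $\Rdim\CC(M)$.

Lower bounds are harder to get, since they must hold for every generator. One particular generator, the cotangent fibre, has generation time at least the cup length of $M$, see \cite{HHL} and \cite[Th. 2.14]{FH}. The following is proposed in \cite[Section 1.2]{HHL}.

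\begin{conjecture}
For any field $\kk$ the cup length of $H^*(M;\kk)$ is at most $\Rdim\CC(M)$.
\end{conjecture}

We show that the conjecture is false. In fact, we find all simply connected manifolds whose Rouquier dimension is the least possible.

\begin{theorem}
\label{theorem_1}
{\rm (=Theorem \ref{theorem_one})}
Let $M$ be a closed simply connected manifold of positive dimension and $\kk$ be any field. If the algebra $H^*(M;\kk)$ is generated by one element then $\Rdim\CC(M)=1$. Otherwise $\Rdim\CC(M)\ge2$.
\end{theorem}

Thus $\mathbb{CP}^m$ has cup length $m$ and Rouquier dimension $1$ over every field. Together with (\ref{eq_cat}), the theorem also determines $\Rdim\CC(M)$ for all simply connected manifolds of dimension at most five, see Corollary~\ref{cor_five}.

The first assertion of Theorem~\ref{theorem_1} follows quickly from Koszul duality, and most of our work goes into the second one. The lower bounds in \cite{BC} need a commutative ring which acts centrally on the category and over which the endomorphisms of a generator form a Noetherian module. No such ring is available when $H_*(\Omega M;\kk)$ grows exponentially. We use Poincar\'e duality instead. Assuming $\Rdim\CC(M)\le1$, we prove that the quotient of $\CC(M)$ by finite-dimensional modules has only finitely many indecomposable objects up to shift. A count of parameters then forces the Betti numbers of $\Omega M$ to grow at most linearly. At this point the structure theory of loop space homology applies.

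The second part of the paper shows what remains true of the conjecture.

\begin{theorem}
\label{theorem_2}
{\rm (=Corollary \ref{cor_squarezero})}
Let $M$ be a closed manifold and $\kk$ be of characteristic zero. Let $x_1,\ldots,x_r\in H^{>0}(M;\Q)$ be homogeneous classes such that $x_i^2=0$ for all $i$ and $x_1\cdots x_r\ne0$. Then $\Rdim\CC(M)\ge r$.
\end{theorem}

The condition $x_i^2=0$ is automatic in odd degrees, and the example of $\mathbb{CP}^2$ shows that it cannot be weakened to $x_i^3=0$. For a compact Lie group one gets the rank as a lower bound, as in \cite{BC}. The proof uses a graded form of an annihilator argument of A.\,Elagin and V.\,Lunts \cite[Section 4]{EL}. We also prove that $\Rdim\CC(M)\ge\Rdim\CC(P)$ whenever $P$ is simply connected and there is a map $M\to P$ whose degree is non-zero in $\kk$, see Theorem~\ref{theorem_monotone}.

Our last result concerns the other end of the range.

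\begin{theorem}
\label{theorem_3}
{\rm (=Theorem \ref{theorem_top})}
Let $M$ be a closed manifold. Suppose that $\pi_1(M)$ has only finitely many indecomposable finite-dimensional representations over $\kk$, up to isomorphism. Then $\Rdim\CC(M)\le\dim M-1$.
\end{theorem}

So in characteristic zero the bound of Bai and C\^ot\'e can be sharp only for manifolds with infinitely many connected finite covers. In characteristic two Theorem~\ref{theorem_3} shows that the conjecture fails already for the surface $\mathbb{RP}^2$. We do not obtain a formula for $\Rdim\CC(M)$ in general.

Section~\ref{section_prelim} fixes the notation and states the results that we quote. Theorem~\ref{theorem_1} is the subject of Section~\ref{section_one}. Lower bounds coming from maps to other manifolds, including Theorem~\ref{theorem_2}, are obtained in Section~\ref{section_cup}. Section~\ref{section_top} contains the proof of Theorem~\ref{theorem_3}.

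\section{Notation and background material}
\label{section_prelim}

\subsection{Local systems}

All manifolds are smooth, closed, connected and of positive dimension. We write $n=\dim M$ and $A=C_*(\Omega M;\kk)$. Let $\DD(M)$ be the derived category of left dg $A$-modules. Its subcategory of compact objects is $\CC(M)=\Perf A$. We use homological degrees, so that $H_j(X)=\Hom(A[j],X)$ for $X\in\DD(M)$. The standard t-structure gives triangles
$$\tau_{>N}X\to X\to\tau_{\le N}X\to(\tau_{>N}X)[1].$$

Objects of $\DD(M)$ are the same as derived local systems on $M$, and $H_*(X)$ is the homology of the stalk at the base point. Hence $\DD(M)$ has a stalkwise tensor product with unit $\kk$, and one has homology $H_*(M;X)$ and cohomology $H^*(M;X)$ with coefficients in $X$. For a map $f$ of finite CW complexes the pull-back $f^*$ has a left adjoint $f_!$. It preserves compact objects and satisfies the projection formula $f_!f^*F\simeq F\otimes f_!\kk$.

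Let $\FF(M)\subset\DD(M)$ consist of objects $F$ with $\dim H_*(F)<\infty$. The skeletal filtration of $M$ builds such $F$ from finitely many shifts of $A$, so $\FF(M)\subset\CC(M)$. The same holds for any finite connected CW complex.

\subsection{Duality}

Poincar\'e duality provides isomorphisms $H_j(M;X)\simeq H^{n-j}(M;X\otimes\mathrm{or})$, natural in $X\in\DD(M)$. Here $\mathrm{or}$ is the orientation local system. We need two standard consequences.

\begin{lemma}
\label{lemma_duality}
\begin{enumerate}
\item For any $X\in\CC(M)$ there is $L\in\DD(M)$ such that $\Hom(X,Y)\simeq H^n(M;L\otimes Y)$ naturally in $Y\in\DD(M)$.
\item If $M$ is oriented and $F\in\FF(M)$ then $\Hom(F,Y)^*\simeq\Hom(Y,F[n])$ naturally in $Y\in\DD(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Regard the right module $X'=\RHom_A(X,A)$ as a local system by inverting loops. Then $\Hom(X,Y)\simeq H_0(X'\otimes^L_AY)\simeq H_0(M;X'\otimes Y)$. Take $L=X'\otimes\mathrm{or}$.

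2. Let $F^{\vee}$ be the stalkwise dual. Then
$$\Hom(F,Y)\simeq H^0(M;F^{\vee}\otimes Y)\simeq H_n(M;F^{\vee}\otimes Y).$$
The dual of the last space is $\Hom(F^{\vee}\otimes Y,\kk[n])\simeq\Hom(Y,F[n])$.
\end{proof}

\subsection{Rouquier dimension and ghosts}

Let $G$ be an object of a triangulated category $\TT$. The subcategory $\langle G\rangle_0$ consists of direct summands of finite sums of shifts of $G$. The subcategory $\langle G\rangle_r$ consists of direct summands of cones of morphisms from objects of $\langle G\rangle_0$ to objects of $\langle G\rangle_{r-1}$. The \emph{Rouquier dimension} $\Rdim\TT$ is the least $r$ such that $\TT=\langle G\rangle_r$ for some $G$, see \cite{Rou}.

A morphism $g\colon X\to Y$ is a \emph{$G$-ghost} if $gu=0$ for all $m\in\Z$ and $u\colon G[m]\to X$. For $G,X\in\CC(M)$ define the \emph{ghost tower} $X=X_0\to X_1\to\ldots$ by the triangles
\begin{equation}
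\label{eq_tower}
G_i=\bigoplus_{m\in\Z}\Hom(G[m],X_i)\otimes_{\kk}G[m]\to X_i\to X_{i+1}\to G_i[1]
\end{equation}
in $\DD(M)$. All morphisms $X_i\to X_{i+1}$ are $G$-ghosts.

\begin{lemma}
\label{lemma_ghost}
\begin{enumerate}
\item In any triangulated category, a composition of $r+1$ $G$-ghosts whose source lies in $\langle G\rangle_r$ is zero.
\item Let $G,X\in\CC(M)$. If the morphism $X\to X_{r+1}$ in the ghost tower is zero then $X\in\langle G\rangle_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is the Ghost Lemma, see \cite[Lemma 4.11]{Rou}. In part 2, $X$ is a summand of an object obtained by $r$ cones from arbitrary sums of shifts of $G$. Since $X$ and $G$ are compact, finite sums suffice by \cite[Prop. 2.2.4]{BVdB}.
\end{proof}

\subsection{Homology of loop spaces}

Suppose that $M$ is simply connected. Put $H=H_*(\Omega M;\kk)$ and $b_j=\dim H_j$. These numbers are finite, $b_0=1$ and $b_j=0$ for $j<0$. We call an algebra \emph{monogenic} if it is generated by one homogeneous element. The next theorem collects known results.

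\begin{theorem}
\label{theorem_loops}
Let $M$ be simply connected. Suppose that $H^*(M;\kk)$ is not monogenic and that $b_j$ is bounded by a polynomial in $j$.
\begin{enumerate}
\item Let $\kk=\F_p$. Then the numbers $b_j$ are unbounded \cite{Mc}. The algebra $H$ is a finitely generated module over a central graded subalgebra which is a polynomial ring in finitely many variables \cite{FHLT}, \cite{FHT1}.
\item Let $\kk=\Q$. Then $H$ is the enveloping algebra of the graded Lie algebra $\mathfrak g=\pi_*(\Omega M)\otimes\Q$, and $\dim\mathfrak g<\infty$ \cite[\S\S21, 33]{FHT2}. Moreover, $\dim\mathfrak g_{\mathrm{even}}\ge2$ \cite{VS}.
\end{enumerate}
\end{theorem}

In part 1, the paper \cite{FHLT} shows that the Hopf algebra $H$ has finite depth, while \cite{FHT1} describes Hopf algebras of finite depth and polynomial growth. We will use Theorem~\ref{theorem_loops} through the following

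\begin{corollary}
\label{cor_loops}
Let $M$ be simply connected and $\kk$ be any field. Suppose that $H^*(M;\kk)$ is not monogenic and $b_j=O(j)$. Then $H$ contains a polynomial subalgebra $Z=\kk[z_1,\ldots,z_d]$, with $d\ge2$ and $z_i$ homogeneous of positive degrees, such that
\begin{enumerate}
\item $H$ is a finitely generated left $Z$-module;
\item for any non-zero homogeneous $a\in Z$, the supports of the kernel and of the cokernel of right multiplication by $a$ on $H$ have union $V(a)\subset\Spec Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
We apply Theorem~\ref{theorem_loops} to the prime field and extend scalars.

In positive characteristic let $Z$ be the central subalgebra from part 1. One has $d\ge2$ because the $b_j$ are unbounded. The kernel and the cokernel are annihilated by $a$. The support of the cokernel is all of $V(a)$, since $H$ is a faithful finitely generated $Z$-module.

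In characteristic zero the Poincar\'e--Birkhoff--Witt theorem and the bound $b_j=O(j)$ give $\dim\mathfrak g_{\mathrm{even}}\le2$. So this dimension is $2$, and $\mathfrak g_{\mathrm{even}}$ is abelian for degree reasons. Put $Z=U(\mathfrak g_{\mathrm{even}})$. The number of odd factors defines a finite filtration of $H$ by $Z$-bimodules with quotients $Z\otimes\Lambda^s\mathfrak g_{\mathrm{odd}}$, where $\Lambda^s$ is the usual exterior power. On such a quotient the left and the right action of a homogeneous $x\in\mathfrak g_{\mathrm{even}}$ differ by $1\otimes\mathrm{ad}\,x$, which raises the degree in the second factor. Hence we can refine the filtration so that every quotient is a shift of the bimodule $Z$. This proves (1). It also shows that right multiplication by $a$ is injective and that its cokernel is filtered by shifts of $Z/(a)$, which proves (2).
\end{proof}

\section{Manifolds of Rouquier dimension one}
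\label{section_one}

In this section $M$ is simply connected, so it is orientable and $n\ge2$. Our aim is

\begin{theorem}
\label{theorem_one}
If the algebra $H^*(M;\kk)$ is monogenic then $\Rdim\CC(M)=1$. Otherwise $\Rdim\CC(M)\ge2$.
\end{theorem}

We begin with the upper bound, which is all that is needed to disprove the conjecture. Its last step is the familiar argument showing that the derived category of a representation-finite algebra has dimension at most one, see \cite{Han}.

\begin{prop}
\label{prop_monogenic}
If $H^*(M;\kk)$ is monogenic then $\Rdim\CC(M)\le1$.
\end{prop}
\begin{proof}
Write $H^*(M;\kk)=R=\kk[x]/(x^{m+1})$, where $\deg x\ge2$. In this proof degrees are cohomological. Let $C$ be the algebra of normalized cochains on singular simplices with all vertices at the base point. It is quasi-isomorphic to $C^*(M;\kk)$ and has $C^0=\kk$. Let $I\subset C$ be the sum of $C^{>n}$ and of a complement to the cocycles in $C^n$. This is an acyclic dg ideal, and a cocycle representing $x$ defines a quasi-isomorphism $R\to C/I$.

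As $M$ is simply connected, $A$ is quasi-isomorphic to the derived endomorphism algebra of the $C^*(M;\kk)$-module $\kk$, see \cite[4.22]{DGI}. Therefore $\CC(M)$ is equivalent to the thick subcategory generated by $\kk$ in the derived category of dg $R$-modules. This subcategory contains $G=\bigoplus_{i=1}^{m+1}R/(x^i)$.

Any object of the subcategory has finite-dimensional cohomology, and we claim that it is represented by a finite-dimensional dg module. Indeed, since $R^0=\kk$ and $R^1=0$, adding generators degree by degree gives a semifree resolution $P$ which is bounded below and finite-dimensional in each degree. Choose $t$ with $H^{>t}(P)=0$. The sum of $P^{>t}$ and of a complement to the cocycles in $P^t$ is an acyclic dg submodule. The quotient $E$ of $P$ by this submodule is finite-dimensional.

Let $E'\subset E$ be the submodule of cocycles. Both $E'$ and $E/E'$ have zero differential. Being finite-dimensional graded $R$-modules, they are sums of shifts of the modules $R/(x^i)$. Hence $E\in\langle G\rangle_1$.
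\end{proof}

Now we prepare for the lower bound. Say that $X\in\DD(M)$ has \emph{finite type} if all $H_j(X)$ are finite-dimensional and vanish for $j\ll0$. Objects of $\CC(M)$ have finite type. If $X$ has finite type then $\tau_{\le N}X\in\FF(M)$.

Fix $G\in\CC(M)$. Choose $c\ge0$ such that $G$ is a summand of an iterated extension of finitely many objects $A[j]$ with $|j|\le c$. Then
\begin{align}
\label{eq_c1}
H_j(G[m])&=0\quad\text{for } j<m-c,\\
\label{eq_c2}
\Hom(G[m],Y)&=0\quad\text{if } H_j(Y)=0\text{ for } |j-m|\le c.
\end{align}
If $Y$ has finite type then the spaces $\Hom(G[m],Y)$ are finite-dimensional and vanish for $m\ll0$. By (\ref{eq_c1}) and induction, all terms of the ghost tower (\ref{eq_tower}) have finite type.

\begin{lemma}
\label{lemma_truncate}
\begin{enumerate}
\item If $m+c\le N$ then any morphism $G[m]\to\tau_{\le N}X$ lifts to $X$.
\item Let $g\colon X\to Y$ be a $G$-ghost and $N\ge N'+2c$. Then the induced morphism $\bar g\colon\tau_{\le N}X\to\tau_{\le N'}Y$ is a $G$-ghost.
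\end{enumerate}
\end{lemma}
\begin{proof}
1. The obstruction lies in $\Hom(G[m],(\tau_{>N}X)[1])$, which is zero by (\ref{eq_c2}).

2. Take $u\colon G[m]\to\tau_{\le N}X$. If $m+c\le N$ then $u$ lifts to $X$, and so $\bar gu=0$. Otherwise $m-c>N'$, and $\Hom(G[m],\tau_{\le N'}Y)=0$ by (\ref{eq_c2}).
\end{proof}

\begin{lemma}
\label{lemma_factor}
Suppose $\CC(M)=\langle G\rangle_1$. Then any $G$-ghost $g\colon F\to F'$ between objects of $\FF(M)$ factors through a finite sum of shifts of $G$.
\end{lemma}
\begin{proof}
Morphisms with such a factorization form a subspace $J\subset\Hom(F,F')$. Assume $g\notin J$ and choose a linear functional $\lambda$ with $\lambda(J)=0$ and $\lambda(g)=1$. By Lemma~\ref{lemma_duality}(2), it corresponds to a morphism $h\colon F'\to F[n]$. By naturality, for any $u\colon Y\to F'$ the composition $hu$ corresponds to the functional $v\mapsto\lambda(uv)$ on $\Hom(F,Y)$. Taking $Y=G[m]$ we see that $h$ is a $G$-ghost. Taking $u=g$ and $v=1_F$ we see that $hg\ne0$. This contradicts Lemma~\ref{lemma_ghost}(1).
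\end{proof}

Consider the Verdier quotient
$$\SSS=\CC(M)/\FF(M).$$
The following proposition is the central step. It says that the passage to $\SSS$ saves one cone, and it controls the shifts that occur.

\begin{prop}
\label{prop_summand}
Suppose $\CC(M)=\langle G\rangle_1$. Let $X$ be an iterated extension of finitely many objects $A[j]$ with $0\le j\le s$. Then in $\SSS$ the object $X$ is a direct summand of a finite sum of objects $G[m]$ with $-c\le m\le s+5c+n$.
\end{prop}
\begin{proof}
Note that
\begin{equation}
\label{eq_s}
\Hom(X,E)=0\quad\text{if } H_j(E)=0\text{ for } j\le s.
\end{equation}
Let $G_0\to X\xra{g}Y$ be the first triangle in (\ref{eq_tower}). Put $N'=s+2c$, $N=s+4c$ and consider the truncations
$$p\colon X\to F=\tau_{\le N}X,\qquad p'\colon Y\to F'=\tau_{\le N'}Y.$$
The induced morphism $\bar g\colon F\to F'$ satisfies $\bar gp=p'g$ and is a $G$-ghost by Lemma~\ref{lemma_truncate}(2). By Lemma~\ref{lemma_factor}, it is a finite sum $\sum_iu_iv_i$ with $v_i\colon F\to G[m_i]$ and $u_i\colon G[m_i]\to F'$.

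If $m_i>s+c$ then $v_ip=0$ by (\ref{eq_c1}) and (\ref{eq_s}). If $m_i\le s+c$ then $u_i=p'\tilde u_i$ for some $\tilde u_i\colon G[m_i]\to Y$, by Lemma~\ref{lemma_truncate}(1). Let $w\colon F\to Y$ be the sum of the morphisms $\tilde u_iv_i$ over the indices of the second kind. Then $p'(g-wp)=0$, so $g-wp$ factors through $\tau_{>N'}Y$. By (\ref{eq_s}) we get $g=wp$.

Let $X'=\tau_{>N}X$. This object is compact because $X$ and $F$ are. The natural morphism $\iota\colon X'\to X$ satisfies $g\iota=wp\iota=0$. Hence $\iota$ factors through $G_0$, and by compactness through a finite sum of the summands $G[m]$ of $G_0$. Only $m\ge-c$ occur in $G_0$, by (\ref{eq_c2}). If $m>N+n+c$ then both outer terms of the exact sequence
$$\Hom(X,G[m])\to\Hom(X',G[m])\to\Hom(F,G[m+1])$$
vanish. For the left one this follows from (\ref{eq_s}). The right one has dual $\Hom(G[m+1],F[n])$, which is zero by (\ref{eq_c2}). So such $m$ can be omitted. It remains to observe that $\iota$ is invertible in $\SSS$.
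\end{proof}

Next we estimate morphisms in $\SSS$. The calculation is the same as for generalized cluster categories in \cite{Am}.

\begin{lemma}
\label{lemma_homs}
All $\Hom$ spaces in $\SSS$ are finite-dimensional. For $j\ge0$ one has
$$\Hom_{\SSS}(A[j],A)=H_j,\qquad\dim\Hom_{\SSS}(A,A[j+1])\le b_{j+2-n}.$$
\end{lemma}
\begin{proof}
Let $X,Y\in\CC(M)$. A morphism from $X$ to an object of $\FF(M)$ factors through $\tau_{\le N}X$ for all large $N$. Therefore any element of $\Hom_{\SSS}(X,Y)$ comes from $\Hom(\tau_{>N}X,Y)$ for all large $N$. Likewise, a morphism $X\to Y$ which vanishes in $\SSS$ factors through $\tau_{\le N}X$ for all large $N$. Consider the exact sequence
$$\Hom(\tau_{\le N}X,Y)\to\Hom(X,Y)\to\Hom(\tau_{>N}X,Y)\to\Hom(\tau_{\le N}X,Y[1]).$$
By Lemma~\ref{lemma_duality}(2) and compactness of $Y$, for large $N$ its outer terms are dual to $\Hom(Y,X[n])$ and $\Hom(Y,X[n-1])$. Hence
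$$\dim\Hom_{\SSS}(X,Y)\le\dim\Hom(X,Y)+\dim\Hom(Y,X[n-1]),$$
and $\Hom(X,Y)\to\Hom_{\SSS}(X,Y)$ is injective if $\Hom(Y,X[n])=0$. Now use the equality $\Hom(A[i],A[l])=H_{i-l}$ and $n\ge2$.
\end{proof}

In particular, the Krull--Schmidt theorem holds in the idempotent completion $\bar\SSS$ of $\SSS$. For $a\in H_j$ define $C_a\in\CC(M)$ by the triangle
\begin{equation}
\label{eq_Ca}
A[j]\xra{a}A\to C_a\to A[j+1].
\end{equation}
We now compare the number of parameters of $a$ with the number of possible cones, in the manner of Tits' argument for quivers of finite type.

\begin{prop}
\label{prop_growth}
Suppose that $\kk$ is infinite and $\CC(M)=\langle G\rangle_1$. Then $b_j\le b_{j+2-n}+2$ for all $j\ge0$.
\end{prop}
\begin{proof}
Fix $j$. By Proposition~\ref{prop_summand} with $s=j+1$, the indecomposable summands in $\bar\SSS$ of all objects $C_a$, $a\in H_j$, belong to one finite list. The number of summands of $C_a$ is at most $\dim\End_{\SSS}(C_a)$, which is bounded independently of $a$ by (\ref{eq_Ca}) and Lemma~\ref{lemma_homs}. So the objects $C_a$ fall into finitely many isomorphism classes in $\SSS$.

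Let $C$ represent one of these classes and put $W=\Hom_{\SSS}(A,C)$. By (\ref{eq_Ca}) and Lemma~\ref{lemma_homs}, $\dim W\le1+b_{j+2-n}$. Each $q\in W$ defines a linear map
$$q_*\colon H_j=\Hom_{\SSS}(A[j],A)\to\Hom_{\SSS}(A[j],C),$$
which depends linearly on $q$. Regard $W$ and $H_j$ as affine spaces and consider the locally closed subvariety
$$I_C=\{(q,a)\in W\times H_j\mid\dim\ker q_*\le1,\ q_*(a)=0\}.$$
Projection to $W$ shows that $\dim I_C\le\dim W+1\le b_{j+2-n}+2$.

Suppose $C_a\simeq C$ in $\SSS$ and let $q$ be the composition $A\to C_a\simeq C$. Then $\ker q_*=a\circ\End_{\SSS}(A[j])=\kk a$, so $(q,a)\in I_C$. Thus the images of finitely many varieties $I_C$ contain all $\kk$-points of $H_j$. Since $\kk$ is infinite, one of the projections $I_C\to H_j$ is dominant, and $b_j\le\dim I_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_one}]
The inequality $\Rdim\CC(M)\ge1$ is the case $r=1$ of Theorem~\ref{theorem_spheres} below, applied to a map $M\to S^n$ of degree one. The proof of that theorem does not use the present section. Together with Proposition~\ref{prop_monogenic} this settles the monogenic case.

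Now let $H^*(M;\kk)$ be not monogenic, so that $n\ge3$. Assume that $\CC(M)=\langle G\rangle_1$.

First, we may suppose that $\kk$ is infinite. Indeed, let $\kk$ be finite. Any perfect module over $A\otimes\bar\kk$ is a summand of $X\otimes_{\kk'}\bar\kk$ for some finite extension $\kk'/\kk$ and some perfect $A\otimes\kk'$-module $X$. As $\kk'/\kk$ is separable, $X\otimes_{\kk'}\bar\kk$ is a summand of $X\otimes_{\kk}\bar\kk$. The latter lies in $\langle G\otimes\bar\kk\rangle_1$ because $X$ is perfect over $A$. So our assumption passes to $\bar\kk$.

Proposition~\ref{prop_growth} and the inequality $n\ge3$ give $b_j=O(j)$. Take the subalgebra $Z=\kk[z_1,\ldots,z_d]$ from Corollary~\ref{cor_loops} and put $\m=(z_1,\ldots,z_d)$. For a prime ideal $\p\ne\m$ of $Z$ the homological functor $X\mapsto H_*(X)_{\p}$ vanishes on $\FF(M)$. Hence it defines an additive functor on $\SSS$, and so on $\bar\SSS$. For $X\in\bar\SSS$ let $\Supp X$ be the set of primes $\p\ne\m$ at which this functor does not vanish on $X$. Shifts do not change the support, and the support of a direct sum is the union of the supports.

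Every object of $\CC(M)$ is, up to shift, a summand of an object as in Proposition~\ref{prop_summand}. Therefore every object of $\bar\SSS$ is a sum of shifts of the finitely many indecomposable summands of $G$. It follows that only finitely many sets occur as supports.

On the other hand, let $e_i=\deg z_i$ and $a_\lambda=z_1^{e_2}-\lambda z_2^{e_1}$ for $\lambda\in\kk$. By (\ref{eq_Ca}) and Corollary~\ref{cor_loops}(2),
$$\Supp C_{a_\lambda}=V(a_\lambda)\setminus\{\m\}.$$
The hypersurfaces $V(a_\lambda)$ meet pairwise in codimension two, so these infinitely many sets are all different. This contradiction finishes the proof.
\end{proof}

\begin{corollary}
\label{cor_five}
Let $M$ be simply connected with $\cat(M)\le2$; for instance, let $M$ be any simply connected manifold of dimension at most $5$. Then $\Rdim\CC(M)$ is $1$ if $H^*(M;\kk)$ is monogenic and $2$ otherwise.
\end{corollary}
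\begin{proof}
Combine Theorem~\ref{theorem_one} with (\ref{eq_cat}). For the stated instance use the classical inequality $\cat(M)\le n/2$ for simply connected $M$.
\end{proof}

\begin{example}
The manifolds $\mathbb{CP}^m$, $\mathbb{HP}^m$ with $m\ge2$ and the Cayley plane violate the conjecture over every field. For the Wu manifold $SU(3)/SO(3)$ the Rouquier dimension depends on the field: it is $2$ in characteristic two and $1$ in all other characteristics.
\end{example}

\section{Lower bounds from cup products}
\label{section_cup}

From now on the fundamental group of $M$ is arbitrary. We estimate $\Rdim\CC(M)$ by mapping $M$ to a simpler manifold.

\begin{lemma}
\label{lemma_split}
Let $P$ be an oriented manifold of dimension $p$, and $f\colon M\to P$ be a map such that $f_*\colon H_p(M;\kk)\to H_p(P;\kk)$ is non-zero. If $\CC(M)=\langle G\rangle_r$ then $\FF(P)\subset\langle f_!G\rangle_r$.
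\end{lemma}
\begin{proof}
By Poincar\'e duality, $\Hom(\kk,-)\simeq H_p(P;-)$ on $\DD(P)$. This functor sends the counit $f_!\kk\to\kk$ to $f_*$, which is surjective. Hence the counit has a section. Thus any $F\in\FF(P)$ is a summand of $F\otimes f_!\kk\simeq f_!f^*F$. Finally, $f^*F\in\FF(M)\subset\langle G\rangle_r$.
\end{proof}

The next lemma is a dg version of a lower bound from \cite[Section 4]{EL}. As there, a generator is free up to a non-zero element of the ring, and this yields an annihilator which is uniform on $\langle G\rangle_{r-1}$.

\begin{lemma}
\label{lemma_annihilator}
Let $Z$ be an evenly graded commutative Noetherian domain, viewed as a dg algebra with zero differential. Let $z_1,\ldots,z_r$, $r\ge1$, be a homogeneous regular sequence generating a proper ideal, and $I_N=(z_1^N,\ldots,z_r^N)$. Then there is no $G\in\Perf Z$ such that $Z/I_N\in\langle G\rangle_{r-1}$ for all $N\ge1$.
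\end{lemma}
\begin{proof}
Assume that $G$ exists. Inverting all non-zero homogeneous elements of $Z$ gives a graded field, over which $G$ becomes free. Clearing denominators, we find a non-zero homogeneous $h\in Z$ such that $h\cdot1_G$ factors through a finite sum of shifts of $Z$. Consequently, if a morphism $g$ is zero on homology then $hg$ is a $G$-ghost.

Let $K\simeq Z/I_N$ be the Koszul dg module of the regular sequence $z_1^N,\ldots,z_r^N$. Denote by $Q_i$ its quotient by the part of exterior degree less than $i$. The homology of $Q_i$ lies in exterior degree $i$, so all the projections
$$K=Q_0\to Q_1\to\ldots\to Q_r$$
are zero on homology. The module $Q_r$ is a shift of $Z$. The composition $\theta\colon K\to Q_r$ generates the top Koszul cohomology $Z/I_N$, so its annihilator is $I_N$. By Lemma~\ref{lemma_ghost}(1), $h^r\theta=0$. Therefore $h^r\in\bigcap_NI_N\subset\bigcap_NI_1^N$. This intersection is zero by Krull's theorem, contrary to the choice of $h$.
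\end{proof}

\begin{theorem}
\label{theorem_spheres}
Let $P=S^{d_1}\times\ldots\times S^{d_r}$ with all $d_i\ge1$. Suppose that the top class of $H^*(P;\kk)$ has non-zero pull-back under some map $f\colon M\to P$. Then $\Rdim\CC(M)\ge r$.
\end{theorem}
\begin{proof}
The dg algebra $C_*(\Omega P;\kk)$ is quasi-isomorphic to $B=B_1\otimes\ldots\otimes B_r$ with zero differential. Here $B_i=\kk[t_i]$ with $\deg t_i=d_i-1$ if $d_i>1$, and $B_i=\kk[t_i^{\pm1}]$ with $\deg t_i=0$ if $d_i=1$. Let $Z\subset B$ be generated by the elements $t_i^2$ for $d_i>1$ and $t_i^{\pm1}$ for $d_i=1$. Put $z_i=t_i^2$ and $z_i=t_i-1$ in these two cases respectively. Then $Z$ and $z_1,\ldots,z_r$ are as in Lemma~\ref{lemma_annihilator}. Moreover, $Z$ is central in $B$, and $B$ has a finite basis over $Z$ which contains $1$.

Assume $\CC(M)=\langle G\rangle_{r-1}$. The modules $B/I_NB$ are finite-dimensional, so they lie in $\langle f_!G\rangle_{r-1}$ by Lemma~\ref{lemma_split}. Restrict scalars to $Z$. Then $f_!G$ remains perfect and $Z/I_N$ is a summand of $B/I_NB$. This contradicts Lemma~\ref{lemma_annihilator}.
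\end{proof}

\begin{corollary}
\label{cor_squarezero}
Let $\kk$ be of characteristic zero. Let $x_1,\ldots,x_r\in H^{>0}(M;\Q)$ be homogeneous classes such that $x_i^2=0$ for all $i$ and $x_1\cdots x_r\ne0$. Then $\Rdim\CC(M)\ge r$. In particular, the conjecture holds over $\kk$ if $H^*(M;\Q)$ is generated by homogeneous classes with square zero.
\end{corollary}
\begin{proof}
The rationalized sphere $S^d_{\Q}$ is $K(\Q,d)$ for odd $d$. For even $d$ it is the homotopy fibre of the squaring map $K(\Q,d)\to K(\Q,2d)$. So $x_i$ is induced by a map $M\to S^{d_i}_{\Q}$, where $d_i=\deg x_i$. The target is a mapping telescope of spheres and $M$ is compact. Hence some map $M\to S^{d_i}$ pulls the generator back to a non-zero multiple of $x_i$. Apply Theorem~\ref{theorem_spheres} to the product of these maps. For the last assertion, note that the cup length is always attained by a product of generators.
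\end{proof}

For a simply connected target, finite-dimensional objects already determine the Rouquier dimension. This leads to the following comparison.

\begin{theorem}
\label{theorem_monotone}
Let $P$ be a simply connected manifold of dimension $p$, and $f\colon M\to P$ be a map which is non-zero on $H_p(-;\kk)$. Then $\Rdim\CC(M)\ge\Rdim\CC(P)$.
\end{theorem}
\begin{proof}
Let $\CC(M)=\langle G\rangle_r$ and $G'=f_!G$. Take $X\in\CC(P)$ and its ghost tower $X=X_0\to X_1\to\ldots$ with respect to $G'$. Let $c$ be the constant of Section~\ref{section_one} for $G'$. Choose $N_{r+1}$ so large that $\Hom(X,\tau_{>N_{r+1}}X_{r+1})=0$. Put $N_i=N_{i+1}+2c$ for $0\le i\le r$ and $F_i=\tau_{\le N_i}X_i\in\FF(P)$.

The induced morphisms $F_0\to\ldots\to F_{r+1}$ are $G'$-ghosts by Lemma~\ref{lemma_truncate}(2). Their composition is zero by Lemmas~\ref{lemma_split} and~\ref{lemma_ghost}(1). Therefore $X\to X_{r+1}$ factors through $\tau_{>N_{r+1}}X_{r+1}$ and so vanishes. By Lemma~\ref{lemma_ghost}(2), $X\in\langle G'\rangle_r$.
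\end{proof}

\section{Manifolds of maximal Rouquier dimension}
\label{section_top}

A morphism which is zero on homology moves cohomology classes one step along the skeletal filtration of $M$. This is one way to see that $\Rdim\CC(M)\le n$. We show that if $\pi=\pi_1(M)$ has few finite-dimensional representations, then a larger generator makes the first ghost move them by two steps.

\begin{theorem}
\label{theorem_top}
Suppose that there are only finitely many isomorphism classes of indecomposable finite-dimensional $\kk\pi$-modules. Then $\Rdim\CC(M)\le n-1$.
\end{theorem}
\begin{proof}
Triangulate $M$, denote the skeleta by $M^p$, and let $i\colon M^1\to M$ be the inclusion. Let $W$ be the sum of representatives of the indecomposable finite-dimensional $\kk\pi$-modules, viewed as a local system. Put
$$G=A\oplus i_!i^*W\in\CC(M).$$
Every $G$-ghost is zero on homology. Fix $L\in\DD(M)$ and a $G$-ghost $g\colon X\to Y$ in $\DD(M)$. By the K\"unneth formula, $1_L\otimes g$ is also zero on homology.

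First, we claim that the map $H^*(M^1;L\otimes X)\to H^*(M^1;L\otimes Y)$ is zero. The group $\Phi=\pi_1(M^1)$ is free and surjects onto $\pi$. For any derived local system $E$ on the graph $M^1$ there is a natural exact sequence (we omit the grading)
\begin{equation}
\label{eq_graph}
0\to H^1(\Phi;H_*(E))\to H^*(M^1;E)\to H_*(E)^{\Phi}\to0.
\end{equation}
Take a homogeneous class $\xi\in H^*(M^1;L\otimes X)$. Its image in $H_*(L)\otimes H_*(X)$ is a $\pi$-invariant tensor. Let $V\subset H_*(X)$ be the smallest graded subspace such that this tensor lies in $H_*(L)\otimes V$. Then $V$ is finite-dimensional, and it is $\pi$-stable by minimality.

Regard $V$ as a sum of shifted local systems on $M$. Since $\kk\Phi$ is hereditary, the inclusion $V\subset H_*(X)$ is induced by a morphism $v\colon i^*V\to i^*X$. By (\ref{eq_graph}) for $L\otimes V$ and $L\otimes X$, we can write
$$\xi=(1\otimes v)(\xi')+\xi'',\qquad\xi'\in H^*(M^1;L\otimes V),\quad\xi''\in H^1(\Phi;H_*(L\otimes X)).$$
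The class $\xi''$ is killed by $1_L\otimes g$ because this morphism is zero on homology. Further, $v$ is adjoint to a morphism $i_!i^*V\to X$ whose source lies in $\langle G\rangle_0$. Hence $i^*g\circ v=0$, and the first term is killed too. The claim follows.

Second, suppose that $\eta\in H^*(M;L\otimes X)$ vanishes on $M^{p-1}$. Then its restriction to $M^p$ comes from $H^*(M^p,M^{p-1};L\otimes X)$. This group is naturally a sum of shifted copies of $H_*(L\otimes X)$, one for each $p$-simplex, so $1_L\otimes g$ acts on it by zero. Thus the image of $\eta$ in $H^*(M;L\otimes Y)$ vanishes on $M^p$.

The two steps show that, for $p\ge1$, a composition of $p$ $G$-ghosts sends every class to a class vanishing on $M^p$. Now take $X\in\CC(M)$, its ghost tower, and the object $L$ from Lemma~\ref{lemma_duality}(1). With $p=n$ we find that the map
$$\Hom(X,X)\simeq H^n(M;L\otimes X)\to H^n(M;L\otimes X_n)\simeq\Hom(X,X_n)$$
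is zero. So the morphism $X\to X_n$ vanishes, and $X\in\langle G\rangle_{n-1}$ by Lemma~\ref{lemma_ghost}(2).
\end{proof}

\begin{corollary}
Let $\kk$ be of characteristic zero. If $\Rdim\CC(M)=\dim M$ then $\pi_1(M)$ has infinitely many subgroups of finite index.
\end{corollary}
\begin{proof}
Otherwise $\pi$ has a largest finite quotient $\bar\pi$. Finitely generated linear groups are residually finite by Malcev's theorem, so all finite-dimensional representations of $\pi$ factor through $\bar\pi$. The algebra $\kk\bar\pi$ is semisimple, and Theorem~\ref{theorem_top} applies.
\end{proof}

\begin{example}
Let $\kk$ be of characteristic two and $M=\mathbb{RP}^n$ with $n\ge2$. The algebra $\kk\pi\simeq\kk[t]/(t^2)$ has two indecomposable modules. Hence $\Rdim\CC(M)\le n-1$, whereas the cup length is $n$. So the conjecture has counterexamples in every dimension $n\ge2$.
\end{example}

\end{document}
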